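\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ADO}{\mathrm{ADO}}
\newcommand{\ADOgr}{\mathrm{ADO}_{\g,r}}
\newcommand{\topgr}{\mathrm{top}_{\g,r}}
\newcommand{\lev}{\overleftarrow{\mathrm{ev}}}
\newcommand{\rev}{\overrightarrow{\mathrm{ev}}}
\newcommand{\lcoev}{\overleftarrow{\mathrm{coev}}}
\newcommand{\rcoev}{\overrightarrow{\mathrm{coev}}}

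\title[ADO invariants and Murasugi sum]{A short proof that top coefficients of ADO invariants multiply under Murasugi sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'opez Neumann and van der Veen showed that the top coefficient of the ADO link invariant, for a Lie algebra of type ADE and a root of unity of any order $r\geq 3$, is multiplicative under Murasugi sum of connected minimal genus Seifert surfaces. We give a short proof. Its one new ingredient is that, when the highest weight tends to infinity, the bands of one summand act on the Verma module by operators commuting with all the $F_i$. Universal invariants, cointegrals and the symmetry of the ADO polynomial are not needed. The surfaces do not have to be connected.
\end{abstract}

\maketitle

\section{Introduction}

Two Seifert surfaces that lie on opposite sides of a sphere and share a polygon in it form a new Seifert surface, their Murasugi sum. Gabai proved that the sum has minimal genus exactly when both summands do \cite{Gabai1,Gabai2}, so one expects the extremal part of any invariant that bounds the genus to be multiplicative. For the Alexander polynomial the reason is elementary: the Seifert matrix of the sum is block triangular. For knot Floer homology it is a theorem of Ni \cite{Ni}, refined by Cheng, Hedden and Sarkar \cite{CHS}.
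\medskip

The Akutsu--Deguchi--Ohtsuki (ADO) invariants \cite{ADO} and their higher rank versions also bound the genus \cite{LNV:genus,LNV:unrolled}. L\'opez Neumann and van der Veen recently proved that their top coefficients are multiplicative \cite{LNV:Murasugi}. We show that this too comes from an elementary triangularity property.

\subsection{Main result for ADO}
For an oriented link $L\subset S^3$ with $s$ components, write $g(L)$ for the least genus of a connected Seifert surface and put $N(L)=2g(L)+s-1$. For $p\geq2$, denote by $\mathrm{top}_p(L)$ the coefficient of $t^{N(L)(p-1)/2}$ in $\ADO_p(L,t)$.

\begin{Theorem}[{\cite[Theorem 1]{LNV:Murasugi}}]\label{thm:sl2}
Let $L$ bound a Murasugi sum of connected minimal genus Seifert surfaces of $L_1$ and $L_2$. Then, for all $p\geq 2$,
$$\mathrm{top}_p(L)=\mathrm{top}_p(L_1)\cdot\mathrm{top}_p(L_2).$$
\end{Theorem}

\subsection{Higher rank}
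Fix a simple Lie algebra $\g$ of type ADE and rank $n$, and an integer $r\geq3$. They determine a Laurent polynomial $\ADOgr(L)$ in $t_1^{1/2},\dots,t_n^{1/2}$, recalled in Section \ref{sec:invariants}, and $\ADO_p$ is the case $\g=\mathfrak{sl}_2$, $r=2p$. Put
$$r'=r/\gcd(r,2),\qquad z=\bt^{(r'-1)\rho},$$
where $\rho$ is the Weyl vector and $\bt^{\sum c_i\alpha_i}=\prod t_i^{c_i}$. Denote by $\topgr(L)$ the coefficient of $z^{N(L)}$ in $\ADOgr(L)$.

\begin{Theorem}[{\cite[Theorem 2]{LNV:Murasugi}}]\label{thm:main}
Let $L$ bound a Murasugi sum of connected minimal genus Seifert surfaces of $L_1$ and $L_2$. Then, for all $\g$ of type ADE and all $r\geq3$,
$$\topgr(L)=\topgr(L_1)\cdot\topgr(L_2).$$
\end{Theorem}

\subsection{Disconnected surfaces}
By a \emph{Seifert surface} we mean a nonempty compact oriented surface $\Sigma\subset S^3$ without closed components. Put $N(\Sigma)=1-\chi(\Sigma)$ and let $\topgr(\Sigma)$ be the coefficient of $z^{N(\Sigma)}$ in $\ADOgr(\partial\Sigma)$. Both theorems above will follow from the next one.

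\begin{Theorem}\label{thm:surfaces}
Every Seifert surface $\Sigma$, connected or not, satisfies
$$\ADOgr(\partial\Sigma)\in z^{N(\Sigma)}\,\C[t_1^{-1},\dots,t_n^{-1}].$$
If $\Sigma$ is a Murasugi sum of $\Sigma_1$ and $\Sigma_2$, then $\topgr(\Sigma)=\topgr(\Sigma_1)\cdot\topgr(\Sigma_2)$.
\end{Theorem}

The disconnected case was left open in \cite{LNV:Murasugi}. It requires no additional step here.

\subsection{Relation to previous works}
The proof in \cite{LNV:Murasugi} computes the extremal term of the tensor attached to each summand. It expresses this tensor through a universal invariant in an auxiliary small quantum group, isolates the top PBW term, compares that term with the cointegral, and uses a theorem on the action of cointegrals on projective modules. Symmetry properties of $\ADOgr$ and of the cointegral action then control the error terms. Anghel, L\'opez Neumann and van der Veen adapted this method to the Links--Gould invariant, where a further argument handles disconnected surfaces \cite{ALNV}. We never compute the extremal term, and so we need none of these steps. In exchange, we do not recover the formula for $\topgr$ in terms of integrals \cite[Theorem 3]{LNV:Murasugi}.
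\medskip

Several ideas are borrowed. Opening the link on the summing polygon is from \cite{LNV:Murasugi}. Coloring bands by $V\ot V^*$, and the fact that this module is polynomial in the $t_i^{-1}$, are from \cite{LNV:unrolled}; we reprove what we need in Lemma \ref{lem:regular}. Cutting a surface into the structure maps of a Frobenius algebra, as in Lemma \ref{lem:bound}, is a standard device (compare \cite{SZ}). Limits of intertwiners of Verma modules at large highest weight are familiar from the theory of dynamical $R$-matrices \cite{EV}. What is new is Lemma \ref{lem:key}, together with the position of the Murasugi sum that allows us to apply it. We quote without proof only the standard facts that go into the definition of $\ADOgr$, and Gabai's theorem, which serves to pass from surfaces to links.

\subsection{Sketch of proof}
Draw the boundary of the polygon as a vertical line colored by the Verma module $V$. The bands of $\Sigma_1$ reach it from the left, and they act on $V$ through $V\ot V^*=\End(V)$. The bands of $\Sigma_2$ come from the right and pass under the line before they act. So $\ADOgr(\partial\Sigma)$ is a sum of products in which two kinds of operators alternate. At $t_i^{-1}=0$ the operators of the second kind, suitably normalized, commute with the $F_i$. Since $V$ is generated by its highest weight vector, a homogeneous operator with this property either lowers weights or is a scalar. Their total weight is zero, so only scalars contribute, and scalars can be pulled out of the product.

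\subsection{Plan of the paper}
Section \ref{sec:Murasugi} puts a Murasugi sum in the position just described. Sections \ref{sec:quantum} and \ref{sec:invariants} recall definitions. Section \ref{sec:lemmas} contains two algebraic lemmas, and Section \ref{sec:proof} proves the theorems.

\section{Murasugi sum}\label{sec:Murasugi}

Let a sphere divide $S^3$ into two balls, containing Seifert surfaces $\Sigma_1$ and $\Sigma_2$ respectively. Suppose both surfaces meet the sphere in the same oriented $2k$-gon $D$, where $k\geq1$. Suppose also that the sides of $D$ are, alternately, proper arcs of $\Sigma_1$ lying in $\partial\Sigma_2$ and proper arcs of $\Sigma_2$ lying in $\partial\Sigma_1$. Then $\Sigma=\Sigma_1\cup\Sigma_2$ is a \emph{Murasugi sum} of $\Sigma_1$ and $\Sigma_2$. The closure $S_i$ of $\Sigma_i\setminus D$ is attached to $D$ along $k$ arcs, its \emph{feet}. Therefore
\begin{equation}\label{eq:euler}
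N(\Sigma_i)=k-\chi(S_i),\qquad N(\Sigma)=N(\Sigma_1)+N(\Sigma_2).
\end{equation}

As usual in this context, a Seifert surface has \emph{minimal genus} if it maximizes $\chi$ among all Seifert surfaces with the same oriented boundary (see also Remark \ref{rem:minimal}).

\begin{theorem}[Gabai \cite{Gabai1,Gabai2}]\label{thm:Gabai}
A Murasugi sum of two minimal genus Seifert surfaces has minimal genus.
\end{theorem}

In a diagram, we say that a vertical band is \emph{face up} if its left side is oriented upwards and its right side downwards. A \emph{bottom surface with $k$ feet} is a compact oriented surface in a box, without closed components, which meets the boundary of the box only where $k$ face-up vertical bands end side by side on the top.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[band/.style={line width=.5pt,double=black!12,double distance=2.2mm,rounded corners=3mm}]
\fill[black!12] (0,-.3) rectangle (4.4,5.3);
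\draw[band] (-2,.9)--(-2,1.4)--(0,1.4);
\draw[band] (2,.9)--(2,2)--(-.7,2)--(-.7,2.7)--(0,2.7);
\draw[band] (-3,.9)--(-3,3.4)--(0,3.4);
\draw[band] (3,.9)--(3,4)--(-.7,4)--(-.7,4.7)--(0,4.7);
\foreach \y in {2,4}{
  \fill[white] (-.12,\y-.17) rectangle (0,\y+.17);
  \fill[black!12] (0,\y-.17) rectangle (.12,\y+.17);}
\draw[line width=.7pt] (0,-.3)--(0,1.28) (0,1.52)--(0,2.58) (0,2.82)--(0,3.28) (0,3.52)--(0,4.58);
\draw[line width=.7pt,->] (0,4.82)--(0,5.3) node[left]{$\ell$};
\draw[fill=white] (-3.6,0) rectangle (-1.4,.9);
\draw[fill=white] (1.4,0) rectangle (3.6,.9);
\node at (-2.5,.45){$S_1$};
\node at (2.5,.45){$S_2$};
\node at (3.9,4.9){$D$};
\node at (-2.4,1.15){$x_1$};
\node at (-3.4,1.15){$x_2$};
\node at (2.4,1.15){$y_1$};
\node at (3.4,1.15){$y_2$};
\end{tikzpicture}
\caption{A Murasugi sum with $k=2$. The box $S_2$ and its bands lie behind the half-plane $D$.}
\label{fig:sum}
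\end{figure}

\begin{lemma}\label{lem:position}
Up to isotopy and renumbering of the summands, a Murasugi sum has the form shown in Figure \ref{fig:sum}. That is:
\begin{enumerate}
\item $D$ is the half-plane to the right of an upward line $\ell$, together with $\infty$;
\item $S_1$ is a bottom surface to the left of $\ell$, and its feet continue as $k$ parallel bands that join $D$ from the left;
\item $S_2$ is a bottom surface behind $D$, and its feet continue as $k$ parallel bands, each of which passes under $\ell$, turns around and joins $D$ from the left;
\item going up $\ell$, the two kinds of bands alternate, starting with a band of $S_1$.
\end{enumerate}
Erasing $S_2$ and its bands leaves $\Sigma_1$, and erasing $S_1$ and its bands leaves $\Sigma_2$.
\end{lemma}

\begin{proof}
Shrink the $2k$ feet slightly to make them disjoint, and allow corners along them. Send a point of $\partial D$ between two feet to $\infty$, so that the sphere becomes the plane of the page and $D$ a half-plane. View it from the side for which (1) holds. Number the summands so that $S_1$ is in front of the page and $S_2$ is behind it. Moving the point at infinity to the next gap if necessary gives (4).

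Use $\ell$ as a hinge. Keeping $D$ fixed, squeeze $S_1$ into a thin wedge next to the left half-plane, and $S_2$ into a thin wedge just behind $D$. The two motions take place on opposite sides of the page. Within its wedge, pull each $S_i$ away from $\ell$ and down into a box, leaving $k$ parallel bands that connect it to $\ell$. Near the end of each band of $S_2$, push a short piece of the band out from behind $D$ to create the turn in (3). Finally slide all half twists along the bands into the boxes. Since $\Sigma$ is oriented, the bands now show the same face as $D$, so each box contains a bottom surface. The isotopy restricts to one of $\Sigma_i=D\cup S_i$, which gives the last assertion.
\end{proof}

\section{Unrolled quantum groups}\label{sec:quantum}

We list the standard facts that we use. They can be found in \cite{GP,Rupert}; our conventions are those of \cite{LNV:Murasugi}.

\begin{notation}
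Let $\alpha_1,\dots,\alpha_n\in\h^*$ be the simple roots, with $(\alpha_i,\alpha_i)=2$, and let $L_R$ be the root lattice. We write $\gamma\geq0$ if $\gamma$ is a sum of simple roots, possibly empty. Put $q^c=e^{2\pi ic/r}$ for $c\in\C$. We regard $\bt^{\gamma}=q^{2(\lambda,\gamma)}$, for $\gamma\in\frac12L_R$, as a function of $\lambda\in\h^*$. In particular $t_i^{1/2}=q^{(\lambda,\alpha_i)}$.
\end{notation}

\subsection{Weight modules}
The unrolled restricted quantum group $\overline U{}^H_q(\g)$ is a Hopf algebra generated by $E_i,F_i,K_i^{\pm1},H_i$. The $K_i$ are group-like, and
$$K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\quad K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},$$
$$\Delta(E_i)=E_i\ot K_i+1\ot E_i,\qquad \Delta(F_i)=K_i^{-1}\ot F_i+F_i\ot1.$$
The antipode sends $E_i$ to $-E_iK_i^{-1}$ and $F_i$ to $-K_iF_i$. The $E_i$ generate a finite-dimensional subalgebra $U^+$, and the $F_i$ a finite-dimensional subalgebra $U^-$. These are graded by $\deg E_i=\alpha_i=-\deg F_i$.

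Let $\mathcal C$ be the category of finite-dimensional weight modules. On vectors of weight $\mu\in\h^*$, the element $K_i$ acts by $q^{(\mu,\alpha_i)}$, while $E_i$ and $F_i$ shift the weight by $\alpha_i$ and $-\alpha_i$.

\subsection{Verma modules}
The module $V=V_\lambda$ is generated by a vector $v_0$ of weight $\lambda$ killed by all $E_i$, and $f\mapsto fv_0$ is a linear isomorphism $U^-\to V$. We fix a homogeneous basis of $U^-$. This gives a basis $(v_a)$ of $V$, and identifies the vector spaces $V_\lambda$ for all $\lambda$. The dual basis is $(v_a')$. For $\lambda$ in a dense open set of \emph{typical} weights, $V$ is simple and projective.

\subsection{Ribbon structure}
The category $\mathcal C$ is ribbon, with braiding
\begin{equation}\label{eq:braiding}
c=\mathrm{flip}\circ\mathcal H\circ\Theta.
\end{equation}
Here $\mathcal H$ multiplies a tensor of vectors of weights $\mu$ and $\nu$ by $q^{(\mu,\nu)}$. The element $\Theta$ is a finite sum of terms $e\ot f\in U^+\ot U^-$ with $\deg e=-\deg f\geq0$, and the only term with $\deg e=0$ is $1\ot1$. The duality maps of $V$ are
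\begin{align*}
\lev(v'\ot v)&=v'(v), & \lcoev(1)&=\textstyle\sum_a v_a\ot v_a',\\
\rev(v\ot v')&=v'(K_{2\rho}^{1-r'}v), & \rcoev(1)&=\textstyle\sum_a v_a'\ot K_{2\rho}^{r'-1}v_a,
\end{align*}
where $K_{2\rho}$ acts in weight $\mu$ by $q^{(\mu,2\rho)}$. Since $z=q^{(r'-1)(\lambda,2\rho)}$, the matrices of
\begin{equation}\label{eq:duality}
\lev,\qquad \lcoev,\qquad z\cdot\rev,\qquad z^{-1}\cdot\rcoev
\end{equation}
do not depend on $\lambda$.

\section{Link invariants}\label{sec:invariants}

We evaluate tangle diagrams from bottom to top with the Reshetikhin--Turaev functor \cite{RT}. Upward strands carry $V$, downward strands carry $V^*$, and in the braiding $c$ the strand coming from the lower left passes over.

Present $L$ as the closure of a $(1,1)$-tangle diagram of total writhe zero. For typical $\lambda$ this diagram evaluates to a scalar endomorphism of $V$, which is by definition
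$$\ADOgr(L)\cdot\id_V.$$
The scalar depends neither on the diagram nor on the point at which $L$ was opened \cite{GPT,GP,Rupert}. This is the normalization of \cite{LNV:Murasugi}, whose framing correction is trivial at writhe zero.

\section{Algebraic lemmas}\label{sec:lemmas}

Consider a scalar, a tensor, or a linear map between tensor products of copies of $V$ and $V^*$, depending on $\lambda$. We call it \emph{constant} if its entries in the fixed bases do not depend on $\lambda$, and \emph{regular} if they lie in $\C[t_1^{-1},\dots,t_n^{-1}]$. The \emph{limit} of a regular object is obtained by setting all $t_i^{-1}=0$. Sums, composites and tensor products preserve regularity and commute with limits.

\subsection{The module $X$}
We identify $X=V\ot V^*$ with $\End(V)$. Its basis then consists of the matrix units. An element has weight $\gamma$ if it shifts the weights of $V$ by $\gamma$, so the weights of $X$ lie in $L_R$ and do not depend on $\lambda$. We write $h\triangleright x$ for the action on $X$, and juxtaposition for composition in $\End(V)$. The following lemma is essentially in \cite{LNV:unrolled}.

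\begin{lemma}\label{lem:regular}
On $V$, the operators $F_i$ and $(t_i^{-1/2}K_i)^{\pm1}$ are constant and $t_i^{-1/2}E_i$ is regular. On $X$, the operators $E_i$ and $F_i$ are regular. The maps $c_{X,X}^{\pm1}$ are regular.
\end{lemma}

\begin{proof}
The claims about $F_i$ and $K_i$ on $V$ are clear. For $f\in U^-$ the relations give $[E_i,f]=f'K_i+f''K_i^{-1}$ with $f',f''\in U^-$. Hence $t_i^{-1/2}E_ifv_0=(f'+t_i^{-1}f'')v_0$. On $X$ we have
$$E_i\triangleright x=(E_ix-xE_i)K_i^{-1},\qquad F_i\triangleright x=F_ix-K_i^{-1}xK_iF_i,$$
and the factors $t_i^{\pm1/2}$ cancel in both expressions. So $\Theta$ is regular on $X\ot X$. The operator $\Theta-1$ raises the weight of the first factor, so $\Theta^{-1}$ is a finite geometric series and is regular too. Finally, $\mathcal H^{\pm1}$ is constant on $X\ot X$.
\end{proof}

\subsection{Acting from the right}
Consider the morphisms of $\mathcal C$
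$$m=\id_V\ot\lev:X\ot V\to V,\qquad \varphi=m\circ c_{V,X}:V\ot X\to V.$$
The first is just $m(x\ot v)=xv$. For constant $y\in X$ of weight $\gamma$, define $R(y)\in\End(V)$ by
\begin{equation}\label{eq:R}
\varphi(v\ot y)=\bt^{\gamma/2}\,R(y)v.
\end{equation}
Since $\varphi$ preserves weights, $R(y)$ has weight $\gamma$.

\begin{lemma}\label{lem:key}
The operator $R(y)$ is regular, and its limit $R_0(y)$ commutes with every $F_i$. Consequently $R_0(y)=0$ unless $\gamma\leq0$, and $R_0(y)$ is a scalar if $\gamma=0$.
\end{lemma}

\begin{proof}
Let $v$ be a basis vector of weight $\lambda-\delta$. By \eqref{eq:braiding}, a term $e\ot f$ of $\Theta$ with $\deg e=\beta$ contributes to $R(y)v$ the vector
$$\bt^{-\gamma/2}\,q^{(\lambda-\delta+\beta,\,\gamma-\beta)}\,(f\triangleright y)\,ev
\;=\;q^{(\beta-\delta,\,\gamma-\beta)}\,(f\triangleright y)\,(\bt^{-\beta/2}e)\,v.$$
This is regular by Lemma \ref{lem:regular}.

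Since $\varphi$ is a module map,
$$F_i\,\varphi(v\ot y)=\varphi(F_iv\ot y)+\varphi\big(K_i^{-1}v\ot (F_i\triangleright y)\big).$$
The element $F_i\triangleright y=F_iy-K_i^{-1}yK_iF_i$ is constant of weight $\gamma-\alpha_i$. Dividing by $\bt^{\gamma/2}$ therefore gives
$$F_iR(y)-R(y)F_i=t_i^{-1}\cdot R(F_i\triangleright y)\,(t_i^{1/2}K_i^{-1}).$$
The right side is $t_i^{-1}$ times a regular operator, so its limit is zero.

It follows that $R_0(y)fv_0=fR_0(y)v_0$ for all $f\in U^-$. The vector $R_0(y)v_0$ has weight $\lambda+\gamma$. It is thus zero unless $\gamma\leq0$, and it is a multiple of $v_0$ if $\gamma=0$.
\end{proof}

\begin{remark}
For $\g=\mathfrak{sl}_2$ and $r=4$, the case of the Alexander polynomial, take the basis $v_0,Fv_0$ and extend $R$ linearly. Then
$$R\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}a&0\\c&a\end{pmatrix}+t^{-1}\begin{pmatrix}0&-b\\0&d-a\end{pmatrix}.$$
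\end{remark}

\section{Proof of main theorems}\label{sec:proof}

\subsection{Bottom surfaces}
Let $S$ be a bottom surface with $k$ feet. Its boundary, with the feet removed, is an oriented tangle framed by $S$. This tangle evaluates to a morphism $\C\to X^{\ot k}$ of $\mathcal C$. We denote the image of $1$ by $[S]$; it is a vector of weight zero.

\begin{lemma}\label{lem:bound}
The tensor $z^{\chi(S)-k}[S]$ is regular.
\end{lemma}

\begin{proof}
Having no closed components, $S$ is a thin neighborhood of a graph with vertices of valence one and three, with one edge ending on each foot. Turn $S$ face up near the vertices. Because $S$ is oriented, each band then has a whole number of full twists, and we trade these for curls. Write each minimum of a band as a lower end followed by a split, and each maximum as a merge followed by an upper end. Now $S$ is a stack of layers, each consisting of vertical bands and one of the following pieces:
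\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
piece & value of its boundary & \\ \hline
two bands cross & $c_{X,X}^{\pm1}$ & regular\\
lower end of a band & $\lcoev$ & constant\\
two bands merge & $\id_V\ot\lev\ot\id_{V^*}$ & constant\\
a band splits in two & $\id_V\ot\rcoev\ot\id_{V^*}$ & $z\cdot{}$constant\\
upper end of a band & $\rev$ & $z^{-1}\cdot{}$constant
\end{tabular}
\end{center}
The last column comes from Lemma \ref{lem:regular} and \eqref{eq:duality}. If there are $h_1$ splits and $h_0$ upper ends (the feet are not counted), then $z^{h_0-h_1}[S]$ is regular. Now build $S$ downwards from its $k$ feet. Each upper end adds a $0$-handle, each split adds a $1$-handle, and the other pieces do not change the homotopy type. Hence $\chi(S)=k+h_0-h_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surfaces}}
Let $\Sigma$ be a Murasugi sum of $\Sigma_1$ and $\Sigma_2$, positioned as in Lemma \ref{lem:position}. By Lemma \ref{lem:bound} and \eqref{eq:euler},
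$$[S_1]=z^{N(\Sigma_1)}\sum_x a_x\;x_k\ot\dots\ot x_1,\qquad
[S_2]=z^{N(\Sigma_2)}\sum_y b_y\;y_1\ot\dots\ot y_k,$$
where $x$ and $y$ run over $k$-tuples of matrix units and the scalars $a_x,b_y$ are regular. As $[S_2]$ has weight zero, we only include tuples $y$ whose weights satisfy $\gamma_1+\dots+\gamma_k=0$.

The boundary of the surface in Figure \ref{fig:sum} is a $(1,1)$-tangle with closure $\partial\Sigma$. With the boxes drawn as in Lemma \ref{lem:bound} its writhe is zero, because the two sides of a band have opposite orientations and so the crossings cancel in pairs. Reading upwards, the tangle first sends $v$ to $[S_1]\ot v\ot[S_2]$. It then applies $m$ and $\varphi$ alternately, $k$ times each. The factors $\bt^{\gamma_j/2}$ from \eqref{eq:R} have product $1$. Applying the same reasoning with one box erased, we obtain
\begin{align}
z^{-N(\Sigma)}\ADOgr(\partial\Sigma)\cdot\id_V&=\sum_{x,y}a_xb_y\;R(y_k)\,x_k\cdots R(y_1)\,x_1,\label{eq:sum}\\
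z^{-N(\Sigma_1)}\ADOgr(\partial\Sigma_1)\cdot\id_V&=\sum_{x}a_x\;x_k\cdots x_1,\label{eq:one}\\
z^{-N(\Sigma_2)}\ADOgr(\partial\Sigma_2)\cdot\id_V&=\sum_{y}b_y\;R(y_k)\cdots R(y_1).\label{eq:two}
\end{align}
The right sides are regular by Lemma \ref{lem:key}. This proves the first assertion, since every Seifert surface is a Murasugi sum of itself and a disk. It also shows that the three limits are the scalars $\topgr(\Sigma)$, $\topgr(\Sigma_1)$ and $\topgr(\Sigma_2)$.

Fix $x$ and $y$. If some $\gamma_j\not\leq0$, then $R_0(y_j)=0$ by Lemma \ref{lem:key}. Otherwise all $\gamma_j$ vanish, since their sum does, and by the same lemma all $R_0(y_j)$ are scalars. In both cases
$$R_0(y_k)\,x_k\cdots R_0(y_1)\,x_1=(x_k\cdots x_1)\,\big(R_0(y_k)\cdots R_0(y_1)\big).$$
So the limit of \eqref{eq:sum} is the product of the limits of \eqref{eq:one} and \eqref{eq:two}. \qed

\subsection{Proof of Theorems \ref{thm:sl2} and \ref{thm:main}}
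Let $\Sigma_1,\Sigma_2$ be the given surfaces and $\Sigma$ their sum. Then $\Sigma$ is connected, and it has minimal genus by Theorem \ref{thm:Gabai}. Hence $N(\Sigma)=N(L)$ and $N(\Sigma_i)=N(L_i)$, so $\topgr(\Sigma)=\topgr(L)$ and $\topgr(\Sigma_i)=\topgr(L_i)$. Theorem \ref{thm:main} now follows from Theorem \ref{thm:surfaces}. Theorem \ref{thm:sl2} is the case $\g=\mathfrak{sl}_2$, $r=2p$, in which $z=t^{(p-1)/2}$. \qed

\begin{remark}\label{rem:minimal}
The same deduction works, without Gabai's theorem, if each of $\Sigma,\Sigma_1,\Sigma_2$ has least genus among the \emph{connected} Seifert surfaces of its boundary. It would not suffice to impose this weaker condition on $\Sigma_1$ and $\Sigma_2$ alone. Indeed, a plumbing of two unknotted, untwisted annuli bounds the unknot, whose invariant is $1$, whereas the invariant of the two-component unlink is $0$.
\end{remark}

\end{document}
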